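\documentclass[preprint,aps,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\cN}{{\cal N}}
\newtheorem{result}{Result}

\begin{document}

\title{Optimal stroboscopic quantization near half the Heisenberg time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how accurately the levels in a finite energy interval are fixed
by the trace of the evolution operator at short times. For an interval with
about $N$ levels we construct an explicit secular function from $N/2+k$
stroboscopic traces. Its zeros give the level at relative position
$u\in(-1,1)$ with an error $\exp(-\pi k\sqrt{1-u^2})$, up to a factor
controlled by the fluctuations of the staircase and by near degeneracies.
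No functional equation is assumed, and the exact number of levels need not be
known. A matching lower bound, valid for every nondegenerate sequence of
levels, shows that the exponent cannot be improved without information on the
rest of the spectrum. For inexact traces, half the Heisenberg time is a sharp
threshold. Above it the error of a level is proportional to the error of the
data, and below it no power of that error is a bound. This holds almost surely
for Poisson and random matrix spectra.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The trace formulae of Gutzwiller \cite{Gut} and of Balian and Bloch \cite{BB}
represent a quantum spectrum by periodic orbits of all periods. A computation
has to stop at some period $T$, and for a chaotic system its cost grows
exponentially with $T$ (see \cite{MS} for a recent review). It is therefore
important to know how well the levels are determined by $\tr U(t)$,
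$U(t)=e^{-iHt/\hbar}$, for $|t|\le T$. The natural unit for $T$ is the
Heisenberg time $\tau_H=2\pi\hbar\bar d$, where $\bar d$ is the mean density of
levels. Several schemes point to $T\approx\tau_H/2$.

Berry and Keating \cite{BK} imposed the functional equation of the spectral
determinant on the orbit sum, and obtained a formula of Riemann-Siegel type
with a smooth cutoff near $\tau_H/2$. Such formulae are rigorous for
$L$-functions \cite{Rub}, where they rest on the global analytic structure.
The methods of Bogomolny \cite{Bog} and of Doron and Smilansky \cite{DS} arrive
at the same time through the semiclassical unitarity of a Poincar\'e or
scattering map.

Eckhardt and Smilansky \cite{ES} proposed a scheme which is local in energy.
They restrict $U(\tau)$, $\tau=\tau_H/N$, to the $N$ levels in an interval of
length $\Delta$ around $E_0$. The characteristic polynomial of this unitary
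matrix is self-inversive, so that it follows from $N/2$ traces and one phase.
However, the restricted traces are convolutions of $\tr U(t)$ with a kernel
that decays like $1/t$, and each of them involves arbitrarily long times. Braun
and Haake \cite{BH}, who applied the scheme to spectral statistics, met these
tails as a divergence that had to be regularized. Neither work bounds the error
in the levels when the long times are dropped.

The aim of this paper is to give a stroboscopic scheme with a proven error, and
to show that this error is the smallest possible. We keep $k$ further traces,
so that $T=(N/2+k)\tau$, and attach Bessel weights to the coefficients of the
polynomial. In units of the mean spacing, the level $E_j$ is then obtained with
the accuracy
\beq
\exp\left[-\frac1\hbar\left(T-\frac{\tau_H}{2}\right)
\sqrt{\frac{\Delta^2}{4}-(E_j-E_0)^2}\;\right].
\label{eq:main}
\eeq
At the centre of the interval each further time step gains a factor $e^{\pi}$.
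Conversely, any given sequence of levels can be displaced by the amounts
(\ref{eq:main}) without changing the short time data. Both statements hold up
to factors $N^{O(B)}$, where $B$ bounds the fluctuations of the staircase, and
up to explicit factors for near degeneracies.

The problem is also one of Fourier inversion. Harmonic inversion of a single
trace uses a signal of length about $2\tau_H$, and its shorter variants need
additional observables \cite{Main}. For unknown amplitudes, Moitra \cite{Moi}
proved that the threshold for stable inversion is $2\pi\hbar$ divided by the
{\it smallest} spacing, a time of at least $\tau_H$. That equal amplitudes
allow less is known for finitely many points on a circle \cite{Kim}. It is also
the basis of Logan's click modulation \cite{Log}, where impulses are located by
exponentiating and filtering a signal given on the whole axis. We use the same
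idea, and show that it works with inexact data on a finite interval, for
irregular spectra without a smallest spacing. For every $T>\tau_H/2$, data of
accuracy $\eta$ on $O(\ln 1/\eta)$ mean spacings give a level to $O(\eta)$. For
$T<\tau_H/2$ no bound $O(\eta^\alpha)$, $\alpha>0$, is possible. The closest
analogue of (\ref{eq:main}) known to us concerns a linear problem, the recovery
of a band limited function from finitely many equidistant samples
\cite{KPT,HZ}.

The scheme is set up in section \ref{sec:strobo}, and the error of the secular
function is estimated in section \ref{sec:short}. Section \ref{sec:eigen}
turns this into bounds for the levels and discusses the relation to harmonic
inversion. The lower bounds are derived in section \ref{sec:limits}, and
section \ref{sec:concl} comments on the scope of the results.

\section{Stroboscopic quantization with weights}
\label{sec:strobo}

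Let $N\ge4$ be an integer close to the number of levels which Weyl's law
predicts for the interval. It need not be the true number. We put
$\tau=2\pi\hbar/\Delta$ and $\tau_H=N\tau$, and use the unfolded energy
$x=N(E-E_0)/\Delta$. The interval becomes $W=(-L,L)$ with $L=N/2$, and a time
$t$ becomes the frequency $\omega=2\pi t/\tau_H$. The levels in $W$, repeated
according to multiplicity, are denoted by $x_j$. Their counting function is
$\cN(x)$, to which any integer may be added. The available time is $T=M\tau$,
and we write
\beq
M=\frac N2+k,\qquad \Omega=\frac{2\pi M}{N}=\pi+\kappa,\qquad
\kappa=\frac{\pi k}{L}.
\eeq
Until section \ref{sec:limits} we take $1\le k\le N/2$.

A real function $h$ on the line will be called a {\it long time term} if
$\int h\varphi\,dx=0$ for every Schwartz function $\varphi$ whose Fourier
transform has compact support in $(-\Omega,\Omega)$. Our only assumption is
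that
\beq
\cN(x)=x+s(x)+h(x)+\nu(x)\qquad\mbox{for }x\in W,
\label{eq:split}
\eeq
where $s$ is a known real function, $h$ is an unknown long time term, $\nu$ is
an unknown error, and
\beq
|s|\le B,\quad |\nu|\le\eta\quad\mbox{on }W,\qquad
|h(x)|\le B\left(1+\frac{|x|}{R}\right)^p\quad\mbox{on }\mathbb R,
\qquad R=\frac{N^2}{B}.
\label{eq:bounds}
\eeq
Here $1\le B\le N$, $0\le\eta\le1$, and $p\ge0$ is an integer.

The decomposition arises as follows. Let $\rho$ be a real even Schwartz
function whose Fourier transform equals 1 on $[-\Omega,\Omega]$ and vanishes
slightly beyond. The convolution $\rho*\cN$ with the staircase of the full
system is determined by $\tr U(t)$ for times up to slightly beyond $T$. The
difference $h=\cN-\rho*\cN$ is a long time term. For $x+s$ one takes any
approximation to $\rho*\cN$, for instance the Weyl term plus a finite sum over
periodic orbits, and $\eta$ is its accuracy. As an example, if $\cN-x$ is
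bounded and the edge of the filter is one time step wide, then
$\int|\rho|\,dx=O(\ln N)$ and $B=O(\ln N)$. Further cases are treated in
section \ref{sec:eigen}.

From the data we form the numbers
\beq
s_n=\frac1N\int_W s(x)\,e^{-2\pi inx/N}dx,\qquad t_n=2\pi i n\,s_n,
\label{eq:traces}
\eeq
and the coefficients $a_n$ of
$\exp(-\sum_{n\ge1}t_nq^n/n)=\sum_{n\ge0}a_nq^n$. They follow from Newton's
identities,
\beq
a_0=1,\qquad a_n=-\frac1n\sum_{m=1}^{n}t_m\,a_{n-m}.
\eeq
If $W$ contained exactly $N$ levels and $s$ were the complete function
$\cN-x$, an integration by parts would give $t_n=\sum_je^{-2\pi inx_j/N}$.
These are the traces of \cite{ES}, and $2\pi s_0$ would be the phase in the
inversive symmetry. With short time data neither the traces nor the symmetry
are exact.

We keep the coefficients with $n\le M$ and set
\beq
P(z)=e^{-i\pi s_0}\sum_{0\le n\le M}a_ne^{i\omega_nz},\qquad
\omega_n=\frac{2\pi n}{N}-\pi,\qquad P^*(z)=\overline{P(\bar z)}.
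\eeq
Let $K(z)=\int\hat K(\omega)e^{i\omega z}d\omega$, where $\hat K$ is bounded
and vanishes outside $[-\kappa,\kappa]$. Denote by $[\,\cdot\,]_-$ and
$[\,\cdot\,]_+$ the parts of a Fourier integral with negative and positive
frequencies. The secular function is
\beq
Z_K=\frac{[KP]_-+[KP^*]_+}{K}.
\label{eq:ZK}
\eeq
For real and even $\hat K$ it is real on the real axis, and reads
\beq
Z_K(x)=2\re\Big[e^{-i\pi(x+s_0)}\sum_{n\le M}w_n(x)\,a_n\,e^{2\pi inx/N}\Big],
\qquad
w_n(x)=\frac1{K(x)}\int_{\omega<-\omega_n}\hat K(\omega)e^{i\omega x}d\omega.
\label{eq:secular}
\eeq
The weights are 1 for $n\le N/2-k$ and vanish for $n\ge N/2+k$. The sharp cut
of \cite{ES} corresponds to $k\to0$. Our main choice is $K=K_L$, where
\beq
K_l(z)=\frac{\sinh\big(\kappa\sqrt{l^2-z^2}\big)}{\sqrt{l^2-z^2}}
=\frac12\int_{-\kappa}^{\kappa}I_0\big(l\sqrt{\kappa^2-\omega^2}\big)\,
e^{i\omega z}d\omega
\label{eq:kaiser}
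\eeq
is the Kaiser-Bessel window of signal processing \cite{KS}.

\section{The short time approximation}
\label{sec:short}

We shall compare $Z_K$ with a function $Z$ whose zeros are exactly the levels.
Throughout, $z=x+iy$. The letters $C$ and $c$ denote positive constants which
depend only on $p$, unless stated otherwise, and
\beq
Q=N^{CB}.
\eeq
The constants may change from line to line. Thus $Q$ absorbs its own powers, as
well as powers of $N$ and of $R$, since $N\le R\le N^2$. We denote by $\Sigma$
the pair of half strips $|x|>L-1/N$, $|y|<1/N$.

Let $\sinc w=(\sin w)/w$ and $\psi(w)=\sinc^{p+2}\big(w/((p+2)R)\big)$. For
$y>0$ we associate an analytic function with each term in (\ref{eq:split}):
\begin{align}
F_s(z)&=\frac\pi N\int_W s(u)\cot\frac{\pi(z-u)}{N}\,du
=-i\pi s_0-\sum_{n\ge1}\frac{t_n}{n}\,e^{2\pi inz/N},\\
F_h(z)&=\int_{\mathbb R}h(u)\,\frac{\psi(z-u)}{z-u}\,du,\label{eq:Fh}\\
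F_\nu(z)&=\int_W\nu(u)\left[\frac1{z-u}+\frac{u}{1+u^2}\right]du.
\label{eq:Fnu}
\end{align}
For $|z|\le2R$ one has $|\psi(z-u)|\le C(1+|u|/R)^{-p-2}$. Taking moduli under
the integrals therefore shows that all three functions are $O(B\ln N)$ for
$|z|\le2R$, $y\ge1/(2N)$.

For $F_h$ more is true. The function of $u$ given by
$\psi(z-u)\,[1-e^{i(\Omega-2/R)(z-u)}]/(z-u)$ has frequencies of modulus at most
$\Omega-1/R$, and its product with $h$ is integrable. The integral of this
product vanishes. (To see this, multiply by $\varphi(\delta u)$, where $\varphi$
is a band limited Schwartz function with $\varphi(0)=1$, and let $\delta\to0$.)
Hence the factor $e^{i(\Omega-2/R)(z-u)}$ can be inserted in (\ref{eq:Fh}), and
in the same region
\beq
|F_h(z)|\le CB\ln N\;e^{-\Omega y}.
\label{eq:decay}
\eeq

The comparison function is
\beq
Z(z)=\exp\big(-i\pi z+F_s+F_h+F_\nu\big)
=\exp\Big(-i\pi z+\int_W\frac{S(u)}{z-u}\,du+A(z)\Big),
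\label{eq:Z}
\eeq
where $S(u)=\cN(u)-u$ and the second form follows from (\ref{eq:split}). The
function $A$ collects the regular parts of the three kernels and the part of
(\ref{eq:Fh}) from outside $W$. It is analytic off the two real half lines
$|x|\ge L$ and real on $W$. Taking moduli again gives $|A|\le CB\ln N$ for
$|z|\le2R$, $z\notin\Sigma$.

The behaviour of $Z$ near the real axis follows by partial integration. If
$S=\cN-\Phi$ on an interval $J=(u_1,u_2)$, with $\Phi$ absolutely continuous,
then
\begin{align}
\int_J\frac{S(u)}{z-u}\,du={}&\sum_{x_j\in J}\ln(z-x_j)
-\int_J\Phi'(u)\ln(z-u)\,du\nonumber\\
&+S(u_1+0)\ln(z-u_1)-S(u_2-0)\ln(z-u_2).
\label{eq:parts}
\end{align}
At present $\Phi(u)=u$. For $J\subset W$, the formula shows that
$Z/\prod_{x_j\in J}(z-x_j)$ extends continuously and without zeros to $J$. The
phase of $Z$ on $W$ is $-\pi x-\pi S(x)=-\pi\cN(x)$. Since $\cN$ is an integer,
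$Z$ is real on $W$. By Schwarz reflection it continues analytically through
$W$, with $Z(\bar z)=\overline{Z(z)}$. This local symmetry takes the place of a
functional equation. The zeros of $Z$ are the levels in $W$, with their
multiplicities.

To describe the size of $Z$ we introduce
\beq
\Pi(z)=\prod_j\min(1,N|z-x_j|),\qquad
g_j=\prod_{i\ne j}\min(1,N|x_i-x_j|).
\eeq
Note that $g_j=1$ unless another level lies within the fraction $1/N$ of a mean
spacing from $x_j$. Since $|S|\le CB$ on $W$, a unit interval contains $O(B)$
levels. If $x_j$ is a level nearest to $z$, then $|z-x_i|\ge|x_i-x_j|/2$, and so
\beq
\Pi(z)\ge2^{-CB}g_j\min(1,N|z-x_j|).
\label{eq:Pi}
\eeq
For $y\ge1/N$ we have $\Pi=1$, and the integral in (\ref{eq:Z}) is $O(B\ln N)$.
For $0<y<1/N$ and $z\notin\Sigma$, take $J=(x-1/N,x+1/N)$. The real part of
(\ref{eq:parts}) is then $\ln\Pi(z)+O(B\ln N)$, and the rest of $W$ contributes
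$O(B\ln N)$. Therefore
\beq
Q^{-1}\Pi(z)\le|Z(z)|\,e^{-\pi|y|}\le Q\,\Pi(z)
\qquad(|z|\le2R,\ z\notin\Sigma).
\label{eq:size}
\eeq

Next we compare $P$ with $Z_0=Ze^{-F_\nu}=e^{-i\pi z+F_s}e^{F_h}$. Cauchy's
estimate for the periodic function $e^{F_s}$ on the line $y_0=1/(2N)$ gives
$|a_n|\le Qe^{2\pi ny_0/N}$. For $y\ge1/N$, the terms with $n>M$ in $e^{F_s}$ are
thus dominated by a geometric series with sum at most $Qe^{-\Omega y}$. By
(\ref{eq:decay}), also $|e^{F_h}-1|\le Qe^{-\Omega y}$. As $\Omega-\pi=\kappa$,
\beq
|Z_0(z)-P(z)|\le Qe^{-\kappa y}\qquad(|z|\le2R,\ y\ge1/N).
\label{eq:trunc}
\eeq

This estimate is carried to the real axis by a contour integral with an
auxiliary function, the device used in \cite{BK,Rub}. Here the auxiliary
function has to suppress the half strips, where $Z$ has no symmetry. We require
\beq
|K(z)|\le\frac{Q}{1+|z|}\quad\mbox{on }\overline\Sigma,\qquad
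|K(z)|\le Qe^{\kappa|y|}\quad\mbox{for }\max(|x|,|y|)=R.
\label{eq:adm}
\eeq
Let $D$ be the square $|x|,|y|<R$ with $\overline\Sigma$ removed. Let $\zeta$ lie
in the rectangle $D_0$ given by $|x|\le L-1/2$, $|y|\le1/2$. Then
\beq
K(\zeta)Z(\zeta)=\frac1{2\pi i}\oint_{\partial D}\frac{K(z)Z(z)}{z-\zeta}\,dz.
\eeq
By (\ref{eq:size}) and (\ref{eq:adm}), the edges of $\Sigma$ contribute at most
$Q$. On the upper part of the boundary of the square we write
$Z=(Z_0-P)+P+(Z-Z_0)$ and treat the three terms in turn.

The first term contributes at most $Q$, by (\ref{eq:trunc}) and (\ref{eq:adm}).

For the second, we prolong the path by the two rays $y=1/N$, $|x|\ge R$. On
them the integrand is at most $Q/|z|^2$, so the integral changes by at most $Q$.
The prolonged path can be deformed into the line $y=1$, traversed from right to
left. On this line the Cauchy integral reproduces $e^{i\omega z}$ for $\omega<0$
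and annihilates it for $\omega>0$. Since $KP$ is square integrable there, the
result is $[KP]_-(\zeta)$.

For the third, we lower the path to the segment $z=v+i$, $|v|\le R$. The two
short vertical pieces which remain contribute at most $Q$. The bracket in
(\ref{eq:Fnu}) is $O((1+|v|)/u^2)$ for $|u|>2|v|+2$, and its modulus has the
integral $O(\ln(2+|v|))$ over the other $u$. Hence
$|F_\nu(v+i)|\le C\eta\ln(2+|v|)$ and $|Z-Z_0|\le C\eta(2+|v|)^C|Z|$ on the
segment.

The lower part of the square is treated by reflection and yields
$[KP^*]_+(\zeta)$. Altogether, for $\zeta\in D_0$,
\beq
|K(\zeta)|\,|Z_K(\zeta)-Z(\zeta)|\le Q+C\eta\sum_\pm\int_{-R}^{R}
(2+|v|)^C\,|K(v\pm i)|\,|Z(v+i)|\,dv.
\label{eq:master}
\eeq

It remains to insert the kernel (\ref{eq:kaiser}). Let $r=\sqrt{l^2-z^2}$ with
$\mu=\re r\ge0$. Eliminating $\im r$ gives $(\mu^2-y^2)(\mu^2+x^2)=l^2\mu^2$.
It follows that $\mu\ge|y|$, that $\mu^2+x^2\ge\max(l^2,|z|^2)$, and that
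$\mu-|y|\le l^2/\sqrt{\mu^2+x^2}$. Thus
\beq
\mu^2\ge l^2-x^2,\qquad |y|\le\mu\le|y|+\min(l,\,l^2/|z|).
\label{eq:mu}
\eeq
The same identity can be written $\mu^2=l^2-x^2+l^2y^2/(\mu^2-y^2)$. This shows
that
\beq
\mu<2\qquad\mbox{if }1\le l\le L,\quad|x|\ge l-1/N,\quad|y|\le2/N,
\label{eq:mu2}
\eeq
for $\mu\ge2$ would make the right hand side at most $4/3$. Moreover,
\beq
\frac{\sinh\kappa\mu}{|r|}\le|K_l(z)|\le e^{\kappa\mu}\min(\kappa,1/|r|).
\label{eq:Kl}
\eeq
Since $\kappa L^2/R\le\pi B/4$, these relations show that $K_L$ satisfies
(\ref{eq:adm}). They also give $|K_L(v\pm i)|\le Ce^{\pi k}$, and
$|K_L(z)|\ge cN^{-2}\exp(\kappa\sqrt{L^2-x^2})$ in $D_0$. For $K=K_L$,
equations (\ref{eq:master}) and (\ref{eq:size}) therefore yield
\beq
|Z_K(z)-Z(z)|\le Q\,\varepsilon(x)\quad\mbox{in }D_0,\qquad
\varepsilon(x)=\big(1+\eta e^{\pi k}\big)\,e^{-\pi k\sqrt{1-x^2/L^2}}.
\label{eq:eps}
\eeq

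\section{Obtaining eigenvalues}
\label{sec:eigen}

By (\ref{eq:size}) and (\ref{eq:eps}) we have $|Z_K-Z|<|Z|$ wherever
$\Pi>Q\varepsilon$, so that Rouch\'e's theorem applies. Consider in particular a
circle of radius $\delta\le g_j/(2N)$ around a simple level $x_j$. On it
$\Pi\ge2^{-CB}g_jN\delta$ by (\ref{eq:Pi}). Also
$\varepsilon\le e^\pi\varepsilon(x_j)$, because $\sqrt{L^2-x^2}$ differs from its
value at $x_j$ by at most $\sqrt{N\delta}\le1$. A single zero inside such a
circle is real, since the zeros of $Z_K$ are symmetric about the real axis. We
have proved the upper bound in (\ref{eq:main}).

\begin{result}
\label{res:upper}
Assume (\ref{eq:split}) and (\ref{eq:bounds}), and let $K=K_L$. There is a
constant $C$, depending only on $p$, such that the following holds with
$Q=N^{CB}$ and with $\varepsilon$ as in (\ref{eq:eps}).

(a) The secular function (\ref{eq:secular}) has no zero at points of $D_0$ where
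$\Pi>Q\varepsilon$. If this inequality holds on the boundary of a domain in
$D_0$, the domain contains as many zeros as levels, counted with multiplicity.

(b) Let $x_j$ be a simple level with $|x_j|\le L-1$, and suppose that
$\delta_j=Q\varepsilon(x_j)/g_j$ is at most $g_j/(2N)$. Then exactly one zero
lies within the distance $\delta_j$ of $x_j$, and it is real.
\end{result}

For $B=O(\ln N)$, $g_j=1$ and $\eta=0$, an accuracy of any fixed power of $1/N$
thus costs only $k=O(\ln^2N)$ steps beyond $\tau_H/2$.

The assumptions do not depend on the type of the classical dynamics. For
instance, let $H=\sqrt{-\nabla^2}$ on any closed Riemannian manifold of
dimension $f\ge2$, with $\hbar=1$. By H\"ormander's theorem \cite{Hor}, the
counting function is $c_0E^f+O(E^{f-1})$. Choose $\Delta=\sqrt{E_0}$, let $N$ be
the integer part of $c_0fE_0^{f-1}\Delta$, and keep $k/N$ and the filter $\rho$
fixed as $E_0\to\infty$. Constants may now depend on these choices and on the
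manifold. After subtraction of an integer, $\cN-x=O(E_0^{f-1})$ on $W$, and
$h=\cN-\rho*\cN=O((1+|E|)^{f-1})$ everywhere. So for the exact short time trace,
(\ref{eq:bounds}) holds with $\eta=0$, $p=f-1$ and $B=CE_0^{f-1}$. Then
$\ln Q=o(N)$, and $Q\varepsilon\le e^{-cN}$ for $|x|\le3L/4$. Outside discs of
radius $\delta<1/N$ around the levels we have $\Pi\ge(N\delta)^{CB}$, which
exceeds this bound when $N\delta=e^{-c'N/B}$ with a small constant $c'$. A
connected cluster of such discs has $O(B)$ members. By part (a), all levels in
the middle half of the interval, degenerate or not, are obtained to within
$\exp(-c\sqrt{E_0})$.

As in harmonic inversion, the search for zeros can be replaced by a matrix
eigenvalue problem. Let $1\le l\le L$. For $|\re\zeta|\le L-l$ and
$|\im\zeta|\le1/N$, use the kernel $K(z)=K_l(z-\zeta)$, centred at the point of
evaluation. It satisfies (\ref{eq:adm}) by (\ref{eq:mu})--(\ref{eq:Kl}). The
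weights become the constants
$\gamma_n=\int_{\omega<-\omega_n}\hat K_l\,d\omega/K_l(0)$, and (\ref{eq:ZK})
takes the form
\beq
Z_{\rm pol}(\zeta)=e^{-i\pi(\zeta+s_0)}\sum_{n=0}^{N}b_n\,e^{2\pi in\zeta/N},
\qquad
b_n=\gamma_na_n+e^{2\pi is_0}\,\gamma_{N-n}\,\overline{a_{N-n}}.
\label{eq:poly}
\eeq
Since $K_l(0)\ge cN^{-2}e^{\kappa l}$ and $|K(v\pm i)|\le Ce^{\kappa l}$, equation
(\ref{eq:master}) gives
\beq
|Z_{\rm pol}(\zeta)-Z(\zeta)|\le Q\,\big(\eta+e^{-\pi kl/L}\big).
\eeq
Hence part (b) holds for $Z_{\rm pol}$ and $|x_j|\le L-l-1$, with
$\varepsilon=\eta+e^{-\pi kl/L}$. These levels can be read off from the
eigenvalues of the $N\times N$ companion matrix of $\sum b_nq^n$. Eckhardt and
Smilansky \cite{ES} asked how harmonic inversion, which takes about $2N$
traces, could be made to use self-inversiveness and only $N/2$ of them. The
polynomial (\ref{eq:poly}) uses $N/2+k$ traces, and its symmetry
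$b_n=e^{2\pi is_0}\overline{b_{N-n}}$ comes out of the contour integral, however
inexact the data are.

So far the error $\eta$ has been multiplied by $Q$, which grows with $N$. A third
kernel removes this loss. Consider a fixed infinite unfolded spectrum with
\beq
|\cN(x)-x|\le B_0(1+|x|)^\theta\quad\mbox{on }\mathbb R,\qquad0<\theta<1,
\label{eq:theta}
\eeq
and choose the origin so that the simple level of interest has $|x_0|\le1/4$.
Fix $0<\kappa\le\pi$ and the filter $\rho$. Suppose that $x+s$ agrees with
$\rho*\cN$ on $W$ to within $\eta$. In the rest of this section the constants may
depend on the spectrum, on $\kappa$ and on $\rho$, but not on $N$ or $\eta$. Both
$s$ and $h=S-\rho*S$ are $O((1+|x|)^\theta)$. Distinguishing whether $|x|$ is
below or above $N^{2/(1+\theta)}$, one finds that (\ref{eq:bounds}) holds for
large $N$ with $p=1$ and $B=CN^{\theta_1}$, where
$\theta_1=2\theta/(1+\theta)<1$. In particular $\ln Q=o(N)$.

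Choose $\theta_1<\theta_2<\theta_3<1$. Following Ingham \cite{Ing}, put
\beq
\chi(z)=\prod_{n\ge1}\sinc\big(\beta n^{-1/\theta_3}z\big),\qquad
\beta\sum_{n\ge1}n^{-1/\theta_3}=\frac\kappa2.
\eeq
From $|\sinc w|\le e^{|\im w|}\min(1,1/|w|)$ we get
$|\chi(z)|\le C\exp(\kappa|y|/2-c|x|^{\theta_3})$. The kernel
\beq
K(z)=\chi(z)\,
\frac{\sinh\big(\tfrac\kappa2\sqrt{L^2-z^2}\big)}{\sqrt{L^2-z^2}}
\label{eq:K3}
\eeq
therefore satisfies (\ref{eq:adm}). Both of its factors have nonnegative Fourier
transforms, and $\kappa\le\pi$. Consequently
\beq
|K(v\pm i)|\le CK(0)\,e^{-c|v|^{\theta_3}},\qquad
|K(\zeta)|\ge K(0)/6\quad\mbox{for }|\zeta|\le1/3.
\label{eq:K3b}
\eeq

We also need bounds for $Z$ which are uniform in $N$. Write (\ref{eq:Z}) as
\beq
Z(z)=\lambda\exp\Big(-i\pi z+\int_WS(u)\Big[\frac1{z-u}+\frac u{1+u^2}\Big]du
+A(z)-A(0)\Big),
\eeq
with a positive constant $\lambda\ge Q^{-1}$. The Schwarz lemma in $|z|\le L/2$,
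together with the bound on $A$, gives
$|A(z)-A(0)|\le CB\ln N\,\min(1,|z|/N)\le C|z|^{\theta_2}$. At $z=v+i$ the
integral is $O((1+|v|)^\theta\ln(2+|v|))$, by the splitting used for $F_\nu$.
Hence $|Z(v+i)|\le\lambda\exp(C(1+|v|)^{\theta_2})$. In the other direction,
(\ref{eq:parts}) on a fixed interval which contains only the level $x_0$ gives
$|Z(z)|\ge c\lambda|z-x_0|$ in a fixed small disc around $x_0$.

Because $\theta_3>\theta_2$, the integral in (\ref{eq:master}) is now at most
$C\lambda K(0)$. With (\ref{eq:K3b}) and $K(0)=\sinh(\kappa N/4)/L$, we find in
that disc
\beq
|Z_K-Z|\le C\lambda\,\big(\eta+Qe^{-\kappa N/4}\big).
\eeq
The second term is below $\eta$ once $N\ge C\ln(1/\eta)$ and $\eta$ is small.
Rouch\'e's theorem gives the following conclusion.

\begin{result}
\label{res:stable}
Let the spectrum satisfy (\ref{eq:theta}), let $|x_0|\le1/4$ be a simple level,
and fix $T/\tau_H\in(1/2,1]$ and the filter $\rho$. There is a constant $C$ with
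the following property. If $\eta$ is small, $N\ge C\ln(1/\eta)$, and $\rho*\cN$ is
known on $W$ to within $\eta$, then the secular function with the kernel
(\ref{eq:K3}) has exactly one zero within the distance $C\eta$ of $x_0$.
\end{result}

The order $\eta$ is the best possible, since moving one level by $\delta$ changes
$\rho*\cN$ by $O(\delta)$.

\section{Limits of resolution}
\label{sec:limits}

We now construct spectra which short times cannot tell apart. The idea is to
add a constant to a secular function, as happens when the Bloch phase in Hill's
equation is changed. Let any sequence of simple levels in $W$ be given, with
$|\cN-x|\le B$ and $1\le B\le N$, and put $g=\min_jg_j$. We allow both signs of
$k$:
\beq
\mbox{case (a):}\quad0\le k\le N/2,\qquad\qquad
\mbox{case (b):}\quad-N/2<k<0.
\eeq
The constants in the construction are absolute.

Continue $\cN$ by constants to $W'=[-L',L']$, where $L'=L+1/N$, and put
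$\Phi(x)=x$ on $W'$. Outside $W'$, let $m(x)$ start from the values of $\cN-x$ at
$\pm L'$, go to zero with slope $\pm1/2$, and then remain zero. In case (a) we
define, outside $W'$,
\beq
\Phi(x)=x+\frac\kappa\pi\,{\rm sgn}(x)\sqrt{x^2-L'^2},\qquad
\cN(x)=\mbox{the integer nearest to }\Phi(x)+m(x).
\eeq
Since $\Phi+m$ is increasing, this completes the given levels to an infinite
spectrum, and we include the new levels in $\Pi$ and $g_j$. In case (b) we keep
$\cN$ constant on either side of $W'$ and set $\Phi=\cN-m$ there.

In both cases $\Phi$ is absolutely continuous, $S=\cN-\Phi$ is $O(B)$, and
\beq
|\Phi'(x)|\le2+\sqrt{L'/(|x|-L')}\qquad(|x|>L').
\label{eq:slope}
\eeq
By (\ref{eq:slope}) the new levels are at least $c/N$ apart. They are at least
$1/N$ away from the old ones, so all levels have $g_j\ge cg$. Furthermore, the
primitive $\int_0^xS\,du$ is $O(BN)$ on the whole line. This is clear for
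$|x|\le L'+4B$. Beyond this point $S$ vanishes in case (b). In case (a) it is a
periodic function of $\Phi$ with mean zero, while $1/\Phi'$ is monotone and at
most 1. Its integrals are then bounded, by the second mean value theorem.

With $r=\sqrt{L'^2-z^2}$ and $\mu=\re r\ge0$, define for $y>0$
\beq
Y(z)=\exp\Big(-i\pi z+\kappa(r-r_0)+\int_{\mathbb R}\frac{S(u)}{z-u}\,du\Big),
\eeq
where $r_0=0$ in case (a) and $r_0=L'$ in case (b). The part $|u-x|>N$ of the
integral converges and is $O(B)$, by partial integration. The part $|u-x|\le N$
is estimated as in the derivation of (\ref{eq:size}); the term with $\Phi'$ in
(\ref{eq:parts}) is $O(\ln N)$ because of (\ref{eq:slope}). So $Y$ is continuous
up to the real axis, and
\beq
Q^{-1}\Pi(z)\le|Y(z)|\,e^{-\pi y-\kappa(\mu-r_0)}\le Q\,\Pi(z)\qquad(y\ge0).
\label{eq:Y}
\eeq
The phase of $Y$ is $-\pi\cN$ on the whole axis in case (a), and on $W'$ in case
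(b). There $Y$ continues analytically by reflection, with simple zeros at the
levels.

Let $d=cg/N$, with $c$ so small that the discs of radius $2d$ around the levels
are disjoint and $2d<1/N$. By (\ref{eq:mu}), $\kappa(\mu-r_0)\ge\kappa y$ in both
cases. In view of (\ref{eq:Pi}) and (\ref{eq:Y}), we can choose $\sigma=g^2/Q$
such that
\beq
|\sigma/Y(z)|\le\tfrac12\,e^{-\pi y-\kappa(\mu-r_0)}\le\tfrac12\,e^{-\Omega y}
\label{eq:sigma}
\eeq
for $y\ge0$ outside the open discs of radius $d$. By Rouch\'e's theorem,
$Y+\sigma$ has exactly one zero $x_j'$ in each of these discs, and it is real by
symmetry. There are no other zeros. Let $\cN'$ be the staircase obtained by
moving each $x_j$ to $x_j'$.

The function $F=\ln(1+\sigma/Y)$, with the principal branch outside the small
discs, is analytic for $y>0$. In the disc of radius $2d$ around $x_j$, the
difference
\beq
F(z)-\ln\frac{z-x_j'}{z-x_j}
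\eeq
is analytic and real on the axis. By the maximum principle its modulus is at
most $2\ln2$. It follows that the boundary value $h_1=-\pi^{-1}\im F(x+i0)$
equals $\cN'-\cN$ on the whole axis in case (a), and on $W'$ in case (b). On
these sets $|h_1|\le1$. In case (b) we have $\mu=0$ on the rest of the axis, and
(\ref{eq:sigma}) gives $|h_1|\le e^{-\pi|k|}$ there.

Moreover, $h_1$ is a long time term. Let $\varphi$ be a real Schwartz function
with frequencies in $[-\Omega_1,\Omega_1]$, where $\Omega_1<\Omega$. Then
$\varphi(z)=O(e^{\Omega_1y}/(1+|z|)^2)$ for $y\ge0$. The integral of $\varphi F$
along a horizontal line is independent of $y>0$. By (\ref{eq:sigma}) it tends to
zero as $y\to\infty$, so it vanishes. The singularities of $F$ on the axis are
logarithmic, and we may let $y\to0$. The imaginary part gives
$\int\varphi h_1\,dx=0$.

Finally, the displacement of the levels follows from $|Y(x_j')|=\sigma$. For
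$x_j\in W$ we have $\mu(x_j')=\sqrt{L^2-x_j^2}+O(1)$, and (\ref{eq:Y}) gives
\beq
\sigma\le Q\,|x_j'-x_j|\,
\exp\Big(\kappa\sqrt{L^2-x_j^2}-\kappa r_0\Big).
\eeq
This proves the following converse of Result \ref{res:upper}.

\begin{result}
\label{res:lower}
Let the levels in $W$ be simple, with $|\cN-x|\le B$ and $1\le B\le N$. Let
$Q=N^{CB}$ with a suitable absolute constant $C$.

(a) For $0\le k\le N/2$, these levels can be completed outside $W$ to a spectrum
$\{x_j\}$ for which a second spectrum $\{x_j'\}$ exists with the following
properties. The two staircases differ by at most 1, the two traces $\tr U(t)$
coincide as distributions for $|t|<T$, and for all $x_j\in W$
\beq
|x_j'-x_j|\ge g^2Q^{-1}\,e^{-\pi k\sqrt{1-x_j^2/L^2}}.
\label{eq:lower}
\eeq

(b) For $-N/2<k<0$, the levels in $W$ can be moved by
\beq
|x_j'-x_j|\ge g^2Q^{-1}\,e^{-\pi|k|\left(1-\sqrt{1-x_j^2/L^2}\right)},
\label{eq:lowerb}
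\eeq
while any levels outside $W$ stay in place. The staircase changes by at most 1.
On the whole axis, this change differs from a long time term by at most
$e^{-\pi|k|}$.
\end{result}

If $\cN$ has the decomposition (\ref{eq:split}), the staircase $\cN'$ of part (a)
has it too, with the same $s$ and $\nu$ and with $h+h_1$ in place of $h$. Any
method which works from $s$, or from the exact trace for $|t|<T$, must therefore
err by at least half of (\ref{eq:lower}) for one of the two spectra. For
$\eta=0$ this matches Result \ref{res:upper}, level by level, up to powers of $Q$
and $g$. At $k=0$, the truncation of \cite{ES}, no method can guarantee more than
a power of $1/N$, even when $B$ and $1/g$ are bounded.

Part (b) complements Result \ref{res:stable}. Let an infinite spectrum satisfy
(\ref{eq:theta}), and let its spacings in $W$ be at least $N^{-C}$ for large $N$.
Then $B=O(N^\theta)$ and $g\ge N^{-CB}$, so that $g^2/Q=e^{-o(N)}$. Take any
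Schwartz filter $\rho$ whose frequencies lie in a compact part of
$(-\Omega,\Omega)$, with a fixed $\Omega<\pi$. The deformation changes $\rho*\cN$
at {\it all} energies by at most
$\eta=e^{-(\pi-\Omega)N/2}\int|\rho|\,dx$. Yet by (\ref{eq:lowerb}) it moves a
fixed level by at least $e^{-o(N)}=\eta^{o(1)}$ as $N\to\infty$. Thus for
$T<\tau_H/2$ the error of a level cannot be bounded by any positive power of
$\eta$.

These conditions on the spectrum hold almost surely for every stationary simple
point process of unit density whose two-point function is bounded and whose
number variance grows at most linearly. Indeed, with $\cN(0)=0$, Chebyshev's
inequality gives the event $|S(\pm n^4)|>n^3$ the probability $O(n^{-2})$. The
Borel-Cantelli lemma and the monotonicity of $\cN$ then give (\ref{eq:theta})
with $\theta=3/4$. Likewise, the probability of a pair closer than $n^{-2}$ in
$[n,n+2]$ is $O(n^{-2})$, which gives the condition on the spacings. The Poisson
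process and the bulk spectra of the three Gaussian ensembles \cite{Meh} are of
this kind. For all of them $\tau_H/2$ is the exact threshold of stable
quantization.

\section{Concluding remarks}
\label{sec:concl}

The weighted scheme keeps the structure of stroboscopic quantization: a finite
interval, finitely many traces and Newton's identities. The sharp edges of the
interval need not be smoothed, because their effect on the levels is removed by
reweighting the $2k$ coefficients around $n=N/2$. The number of correct digits
then follows a semicircle across the interval, and Result \ref{res:lower} shows
that this is all the data contain.

The upper and lower bounds agree in the exponent, but we have not determined the
best prefactor. They are informative when $k$ is large compared with
$B\ln N+\ln(1/g)$. Also, the completed spectra in Result \ref{res:lower}(a) are
chosen by us and are unbounded in both directions. That bound therefore does not
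apply to methods which combine exact data with knowledge of the spectrum far
from the interval. The instability in part (b) has no such restriction, since
the other levels are left in place.

Finally, the results concern the passage from short time traces to levels. They
do not say how well the periodic orbit sum approximates the trace at times of
order $\tau_H$. That error enters through $\eta$. Result \ref{res:stable} shows
that, for $T>\tau_H/2$, the quantization step enlarges it by no more than a
constant factor.

\end{document}
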